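\documentclass{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P_2}
\newcommand{\G}{\mathbb G}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:} }
\newcommand{\tqed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Asymptotic normality of the minimum covariance determinant estimators at almost every distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

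\begin{abstract}
The central limit theorem of Cator and Lopuha\"a for the minimum covariance determinant (MCD) estimators assumes a unique functional, a density, and a non-singular derivative. These assumptions have been verified only under symmetry. We show that they can be dropped at almost every distribution. In particular, for \emph{every} contaminating distribution $Q$, the MCD functional at $(1-\eps)N(a,V)+\eps Q$ is unique, the estimators are asymptotically normal, and the bootstrap is consistent, for Lebesgue almost every $(a,V,\eps)$ and coverage $\gamma>\eps$. For small $\eps$ this holds at each fixed $\eps$ and $\gamma$ and for smooth unimodal elliptical models, together with a finite sample bound that is uniform in $Q$. Analogous results hold for almost every reweighting of a general distribution. We also give a necessary and sufficient condition for the estimators to be asymptotically equivalent to a sum of independent identically distributed random elements.
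\end{abstract}

\section{Introduction}
\label{sec:intro}
The MCD estimators of Rousseeuw~\cite{R85} are the mean and covariance matrix of the subsample, containing a fraction $\gamma$ of the observations, whose covariance matrix has the smallest determinant. They are a standard tool for outlier detection and an ingredient of many robust multivariate methods (see~\cite{HDR18} for a survey). Their purpose is to analyse data that do not follow the assumed model, so their limit behavior is needed most at contaminated distributions.

The available theory says little about such distributions. At unimodal elliptical densities, Butler, Davies and Jhun~\cite{BDJ93} proved uniqueness of the MCD functional and asymptotic normality of the location estimator, and Croux and Haesbroeck~\cite{CH99} computed the influence function. Cator and Lopuha\"a~\cite{CL12} defined the functional $\theta_0$ at an arbitrary distribution $P$ and obtained the expansion
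\begin{equation}
\label{eq:CL}
\widehat\theta_n-\theta_0=-\Lambda'(\theta_0)^{-1}\frac1n\sum_{i=1}^n\Psi(X_i,\theta_0)+\oP(n^{-1/2}),
\end{equation}
where $\Psi$ is an estimating function with expectation $\Lambda$. They assume that $\theta_0$ is unique, that $P$ has a density that is continuous and positive near the boundary of the MCD ellipsoid, and that $\Lambda'(\theta_0)$ is non-singular. In~\cite{CL10} they computed this derivative and gave conditions for non-singularity at densities with reflection symmetries, which hold in the elliptical model. Uniqueness is a delicate matter even under symmetry, as is seen from the work of Tatsuoka and Tyler~\cite{TT00} on $S$-functionals. Without symmetry, to our knowledge, neither property has been established for a general class of distributions. This concerns, among others, contaminated distributions and the mixtures used in invariant coordinate selection~\cite{TCDO09}, two of the applications that motivate~\cite{CL12}.

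For certain estimators with smooth score functions, asymptotic normality holds throughout small contamination neighborhoods; see Salibi\'an-Barrera and Zamar~\cite{SZ04} and Omelka and Salibi\'an-Barrera~\cite{OS10}. For the MCD this is impossible: an arbitrarily small contamination can destroy both uniqueness and the expansion (Proposition~\ref{prop:exception}).

In this paper we show that such failures are confined to null sets. We identify a property of $(P,\gamma)$, called regularity, that is sufficient for an expansion of the type~\eqref{eq:CL} and for consistency of the bootstrap, and that is also necessary unless a few quadrics carry mass $\gamma$. It does not involve a density, and $\Lambda$ may be discontinuous. Our main result is that regularity holds at almost every member of any model that is rich enough. In the gross error model the contaminating distribution is completely arbitrary, and ``almost every'' refers only to the finitely many parameters of the model. Other examples are finite normal mixtures, and exponential tilts and random reweightings of a general distribution. For small contamination we also bound the measure of the set of parameters at which the estimation error is large, uniformly in the sample size and in the contaminating distribution.

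Sard's theorem does not apply here, because $\Lambda$ need not be smooth or even single valued. We use instead that the MCD equations are monotone up to a smooth term when they are written for the quadratic polynomial that defines the ellipsoid. That monotone graphs are Lipschitz manifolds is due to Minty~\cite{M62}, and the resulting almost everywhere differentiability to Mignot~\cite{M76} (see also~\cite{AA99}). Generic nondegeneracy of optimization problems under finite dimensional perturbations is a classical theme; see~\cite{SR79} for smooth and~\cite{DIL16} for semi-algebraic problems. Cox~\cite{C20} obtains almost sure uniqueness of minimizers by comparing derivatives of the objective function. We build on these ideas. The additional difficulties are that we perturb the distribution of the data, which moves the singularities of $\Lambda$ along with it, and that the constraint on the trimmed mass makes the MCD a minimax problem.

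Section~\ref{sec:def} contains the definitions and the results from~\cite{CL12} that we use. In Section~\ref{sec:regular} we characterize the distributions at which the expansion holds and prove that almost every distribution is of this kind. Section~\ref{sec:elliptical} is devoted to contaminated elliptical densities. The proofs are collected in the appendix.

\section{Definitions and preliminaries}
\label{sec:def}
Let $P$ be a distribution on $\R^k$ and let $0<\gamma<1$. It is convenient to combine the two into the measure $\nu=P/\gamma$, which has total mass larger than one. A trimming function is a measurable $\phi:\R^k\to[0,1]$. If $\int\phi\,d\nu\geq1$ and $\int\|x\|^2\phi\,d\nu<\infty$, let $T_\nu(\phi)$ and $C_\nu(\phi)$ be the mean and covariance matrix of the probability measure proportional to $\phi\,d\nu$. If $\phi$ minimizes $\det C_\nu(\phi)$, then $\theta=(\mu,\Sigma,\rho)$ is called an MCD functional, where $\mu=T_\nu(\phi)$, $\Sigma=C_\nu(\phi)$, and $\rho$ is the smallest radius for which $\{x:(x-\mu)'\Sigma^{-1}(x-\mu)\leq\rho^2\}$ has $\nu$-mass at least one. As in~\cite{CL12}, we exclude singular covariance matrices by the condition
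\begin{itemize}
\item[(H)] $P(H)<\gamma$ for every hyperplane $H$.
\end{itemize}
A quadric is the zero set of a non-constant polynomial of degree at most two. Occasionally we need the stronger condition
\begin{itemize}
\item[(Z)] every union of four quadrics has $P$-mass less than $\gamma$.
\end{itemize}
It holds if $P$ has a density, and remains true after contamination of size $\eps<\gamma$.

Let $\cP$ be the space of polynomials of degree at most two, of dimension $p=(k+1)(k+2)/2$. We identify it with $\R^p$ by writing $S(x)=\ip{S}{z(x)}$, where $z(x)$ is the vector of monomials, including the constant. To each $\theta=(\mu,\Sigma,\rho)$ with $\Sigma$ positive definite and $\rho>0$ we associate
\begin{equation}
\label{eq:q}
q(x)=\tfrac12\big(\rho^2-(x-\mu)'\Sigma^{-1}(x-\mu)\big).
\end{equation}
This is a diffeomorphism onto an open cone $\cE\subset\cP$, and we pass freely between $\theta$ and $q$. Write $q_+=\max(q,0)$, and let $m(q)\in\R^p$ be the expectation of $z(X)$ when $X$ has mean $\mu$ and covariance matrix $\Sigma$. We call $\phi$ \emph{compatible} with $q$ if $\one_{\{q>0\}}\leq\phi\leq\one_{\{q\geq0\}}$. For $\phi_i$ compatible with $q_i$ we have the basic inequality
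\begin{equation}
\label{eq:monotone}
(\phi_1-\phi_2)(q_1-q_2)\geq0\quad\text{on }\R^k.
\end{equation}
Define the set valued estimating function
\begin{equation}
\label{eq:Lambda}
\Lambda(q)=\Big\{\int\phi\,z\,d\nu-m(q):\ \phi\text{ compatible with }q\Big\}.
\end{equation}
Thus $0\in\Lambda(q)$ means that $\phi\,d\nu$ has mass one, mean $\mu$ and covariance matrix $\Sigma$, for some compatible $\phi$. Let $\cS(\nu)$ be the set of $q\in\cE$ for which this holds with a $\phi$ that minimizes $\det C_\nu(\phi)$.

Theorems~3.1 and~3.2 in~\cite{CL12} state the following. Under (H), an MCD functional exists, its covariance matrix is non-singular, and the polynomial $q$ of every MCD functional belongs to $\cS(\nu)$. Moreover, the minimizing $\phi$ satisfies one of three alternatives:
\begin{equation}
\label{eq:three}
\text{on }\{q=0\},\text{ either }\phi=0\text{ a.e., or }\phi=1\text{ a.e., or all $\nu$-mass is in a single point.}
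\end{equation}
Any other element of $\cS(\nu)$ is obtained by increasing the radius of an MCD functional, and satisfies the first alternative. Hence, for $q\in\cS(\nu)$ we can and will take
\begin{equation}
\label{eq:tau}
\phi=\one_{\{q>0\}}+\tau\one_{\{q=0\}},\qquad 0\leq\tau\leq1,
\end{equation}
and we call this the trimming function of $q$.

For an independent sample $X_1,\ldots,X_n$ from $P$, with empirical measure $P_n$, let $h_n=\lceil n\gamma\rceil$ and $\nu_n=nP_n/h_n$. The MCD estimator $\widehat\theta_n$, with polynomial $\widehat q_n$, is defined in the same way by minimizing over subsamples of size $h_n$. Ties are broken in any measurable way. The estimator is an MCD functional at $\nu_n$. Indeed, for weights $w_i\in[0,1]$ with sum $h_n$, the covariance determinant equals the determinant of $h_n^{-1}\sum w_i(1,X_i')'(1,X_i')$. The $(k+1)$th root of this is concave in $w$, so it is minimal at a vertex of the set of weights, that is, at a subsample. Therefore $\widehat q_n\in\cS(\nu_n)$ whenever $\nu_n$ satisfies~(H).

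\section{The expansion and its validity at almost every distribution}
\label{sec:regular}
We call $q_0\in\cS(\nu)$ \emph{nondegenerate} if there is a $p\times p$ matrix $B$ such that
\begin{equation}
\label{eq:nondeg}
q-q_0=By+o(\|y\|),\qquad\text{as }(q,y)\to(q_0,0)\text{ with }y\in\Lambda(q).
\end{equation}
We call $(P,\gamma)$, or $\nu$, \emph{regular} if (H) holds and $\cS(\nu)$ consists of a single point, which is nondegenerate. So it is the inverse of $\Lambda$ that has to be differentiable, and $B$ is allowed to be singular. The first theorem shows that this is the right notion.

\begin{theorem}
\label{th:expansion}
\begin{itemize}
\item[(i)] Let $(P,\gamma)$ be regular, with $\cS(\nu)=\{q_0\}$ and trimming function $\phi_0$. Then
\begin{equation}
\label{eq:expansion}
\widehat q_n-q_0=-B\,\frac1n\sum_{i=1}^n\Psi(X_i)+\oP(n^{-1/2}),
\qquad \Psi(x)=\frac{\phi_0(x)z(x)}\gamma-m(q_0).
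\end{equation}
Hence $\sqrt n(\widehat\theta_n-\theta_0)$ converges to a centered, possibly singular, normal distribution. If $\widehat\theta_n^*$ is the MCD estimator of a bootstrap sample of size $n$, then the conditional distribution of $\sqrt n(\widehat\theta_n^*-\widehat\theta_n)$ converges in probability to the same limit.
\item[(ii)] Conversely, suppose that (Z) holds and that
\[
\widehat\theta_n-\theta_0=\frac1n\sum_{i=1}^n\psi(X_i)+\oP(n^{-1/2})
\]
for some $\theta_0$ with polynomial in $\cE$ and some $\psi$ with mean zero and finite variance. Then $(P,\gamma)$ is regular.
\end{itemize}
\end{theorem}

If the assumptions of~\cite{CL10} hold, then $\Lambda$ is single valued, and it is differentiable at $q_0$ by Theorem~3.1 of that paper. In this case non-singularity is necessary even for the $\sqrt n$-rate.

\begin{corollary}
\label{cor:singular}
Suppose that the MCD functional $\theta_0$ is unique and that $P$ has a density that is continuous and positive in a neighborhood of $\{q_0=0\}$. If $\Lambda'(q_0)$ is non-singular, then $(P,\gamma)$ is regular, with $B=\Lambda'(q_0)^{-1}$. Otherwise $\sqrt n\|\widehat\theta_n-\theta_0\|\to\infty$ in probability.
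\end{corollary}

We now turn to the main question, which is how often regularity holds. By a \emph{model} we mean a family $\nu_\eta=P_\eta/\gamma_\eta$, indexed by an open subset of $\R^d$, such that $\eta\mapsto\nu_\eta$ is continuously differentiable in total variation norm. The coverage $\gamma_\eta$ may be constant, or it may be one of the parameters. The derivative in the direction $u\in\R^d$ is a signed measure $\dot\nu_\eta(u)$. It is absolutely continuous with respect to $\nu_\eta$, because $\eta\mapsto\nu_\eta(A)$ is minimal wherever it vanishes. We say that $q\in\cS(\nu_\eta)$, with covariance matrix $\Sigma$ and trimming function $\phi$, is \emph{controlled} by the model if $S=0$ is the only $S\in\cP$ with
\begin{equation}
\label{eq:controlled}
\Tr(\Sigma\nabla^2S)=0\quad\text{and}\quad\int\phi S\,d\dot\nu_\eta(u)=0\quad\text{for all }u\in\R^d.
\end{equation}
Unlike $\Lambda'$, this condition contains no surface integral, and it is usually easy to check.

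\begin{theorem}
\label{th:generic}
In any model, the following holds for Lebesgue almost every $\eta$ at which (H) is satisfied.
\begin{itemize}
\item[(i)] Every controlled $q\in\cS(\nu_\eta)$ is nondegenerate.
\item[(ii)] If $q_1,q_2\in\cS(\nu_\eta)$ are nondegenerate, then $\int\big((q_1)_+-(q_2)_+\big)\,d\dot\nu_\eta(u)=0$ for all $u\in\R^d$.
\end{itemize}
\end{theorem}

Part (ii) yields uniqueness if the model can distinguish between the functions $q_+$. Both this and control hold when the model contains, to first order, all quadratic reweightings of one of its components.

\begin{corollary}
\label{cor:rich}
Call a model rich at $\eta$ if there is a measure $R$ such that for each $S\in\cP$ some $u$ satisfies $d\dot\nu_\eta(u)=S\,dR$, where either $R$ has an everywhere positive density and $\nu_\eta$ satisfies (H), or $R=\nu_\eta$ and $\nu_\eta$ satisfies (Z). Then $\nu_\eta$ is regular for almost every $\eta$ at which the model is rich.
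\end{corollary}

The next theorem gives three senses in which almost every distribution is regular. By Theorem~\ref{th:expansion}, in each of them the MCD estimators are asymptotically normal and the bootstrap is consistent.

\begin{theorem}
\label{th:ae}
\begin{itemize}
\item[(i)] Let $P$ be any distribution on $\R^k$. Let $dP_S\propto e^{S}dP$, where $S$ ranges over the interior of the set of $S\in\cP$ with $S(0)=0$ and $\int e^S\,dP<\infty$. Then $(P_S,\gamma)$ is regular for almost every $(S,\gamma)$ at which (Z) holds.
\item[(ii)] In the model of normal mixtures with a given number of components, either with free or with equal covariance matrices, $(P,\gamma)$ is regular for almost every value of the parameters and of $\gamma$.
\item[(iii)] Fix any $\gamma\in(0,1)$, and let $P$ give mass zero to all quadrics. Let $f_1,f_2,\ldots$ be measurable functions with $|f_j|\leq1$ whose span is dense in $L^1(P)$. Let $\xi_1,\xi_2,\ldots$ be independent random variables with densities, such that $\sum|\xi_j|<\infty$ almost surely, and let $dP_\xi\propto\exp(\sum\xi_jf_j)\,dP$. Then $(P_\xi,\gamma)$ is regular with probability one.
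\end{itemize}
\end{theorem}

The set of polynomials in (i) is never empty, since it contains those with a negative definite quadratic part, and $P$ may be discrete or singular. In (iii) no moments or smoothness are needed, and $dP_\xi/dP$ can be made uniformly as close to one as we like.

\section{Contaminated elliptical densities}
\label{sec:elliptical}
Let $F_{a,V}$ have density
\[
f_{a,V}(x)=\det(V)^{-1/2}h\big((x-a)'V^{-1}(x-a)\big),
\]
with $a\in\R^k$ and $V$ positive definite, where $h$ is twice continuously differentiable and $h'<0$ on $[0,\infty)$. We consider the gross error model
\begin{equation}
\label{eq:gross}
P=(1-\eps)F_{a,V}+\eps Q,
\end{equation}
where $Q$ is an arbitrary distribution on $\R^k$. As before, $\theta_0$ is the MCD functional at $P$, so it includes the bias caused by the contamination. For the two most common choices of $h$, the amount of contamination is unrestricted.

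\begin{theorem}
\label{th:normal}
Let $F_{a,V}$ be the normal distribution, or a Student distribution with fixed degrees of freedom, and let $Q$ be arbitrary. Then $(P,\gamma)$ is regular for Lebesgue almost every $(a,V,\eps,\gamma)$ with $0<\eps<\gamma<1$. More generally, it is regular for almost every $(a,V,\eps,\gamma)$ with $\eps,\gamma\in(0,1)$ at which (H) holds.
\end{theorem}

Note that the general statement allows $\eps$ close to one, in which case $P$ is an arbitrary distribution with a trace of normal noise. For small $\eps$ we can fix both $\eps$ and $\gamma$, allow any $h$, and replace the null set by a quantitative bound.

\begin{theorem}
\label{th:elliptical}
For each $k$, $h$ and $\gamma$ there is an $\eps_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] For every $\eps\in[0,\eps_0]$ and every $Q$, the pair $(P,\gamma)$ is regular for Lebesgue almost every $(a,V)$.
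\item[(ii)] For every compact set $K$ of parameters $(a,V)$ there is a constant $C=C(k,h,\gamma,K)$ with the following property. For every $\eps\in[0,\eps_0]$, every $Q$ and every $t\geq1$, outside a subset of $K$ of Lebesgue measure at most $C/t$, the functional $\theta_0$ is unique and
\[
\mathbb P\big(\sqrt n\|\widehat\theta_n-\theta_0\|>Ctx\big)\leq Ce^{-x^2},
\qquad\text{for all }n\geq1\text{ and }0<x\leq\sqrt n/C.
\]
\end{itemize}
\end{theorem}

In (ii), samples with a singular MCD covariance matrix are counted as part of the event. For $\eps=0$, affine equivariance turns ``almost every'' into ``every'', and with Corollary~\ref{cor:singular} we recover, for smooth $h$, the non-singularity in Section~4 of~\cite{CL10}. For $\eps>0$ the exceptional set cannot be removed.

\begin{prop}
\label{prop:exception}
Let $0<\eps<\gamma$ and $(a,V)=(0,I)$. Let $Q$ be uniform on the sphere $\|x\|=r$, where $F_{0,I}(\|x\|\leq r)=\gamma$. Then the MCD functional at $P$ is not unique, and $\widehat\theta_n$ has no expansion as in Theorem~\ref{th:expansion}(ii).
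\end{prop}

Our results do not decide whether a given $P$ is regular. We also do not know whether Theorem~\ref{th:normal} holds for every fixed pair $\eps<\gamma$.

\section{Appendix}
Let $\cC$ be the class of intersections of two sets of the form $\{S>0\}$ or $\{S\geq0\}$, with $S\in\cP$. For a signed measure $\sigma$, put $\|\sigma\|=\sup_{A\in\cC}|\sigma(A)|$. Since $\cC$ is a Vapnik--Chervonenkis class, $\|\nu_n-\nu\|\to0$ almost surely. The letter $C$ denotes constants that may change from line to line. Integration over the level sets of $S$ shows that
\begin{equation}
\label{eq:layer}
\Big|\int\phi S\,d\sigma\Big|\leq C\|S\|\,\|\sigma\|,\qquad S\in\cP,
\end{equation}
for all $\phi$ of the form~\eqref{eq:tau} that vanish outside a fixed ball.

\subsection{Proofs for Section~\ref{sec:regular}}
We start with three lemmas. The first is a version of the continuity theorem in~\cite{CL12} that allows $\gamma$ to vary and includes the radius.

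\begin{lemma}
\label{lem:compact}
Let $\nu$ satisfy (H). There are $\delta_0>0$, a ball $B_0$ and a compact subset of $\cE$ such that every measure $\nu'$ with $\|\nu'-\nu\|\leq\delta_0$ satisfies (H) and $\nu'(B_0)>1$, and has $\cS(\nu')$ contained in this compact set. If $\|\nu_j-\nu\|\to0$ and $q_j\in\cS(\nu_j)$, then every limit point of $(q_j)$ belongs to $\cS(\nu)$.
\end{lemma}
\pf{Proof}
Choose a closed ball $B_0$ with $\nu(B_0)>1$ and $\nu(B_0^c)<1/4$. There is a $\delta>0$ such that all slabs of width $2\delta$ have $\nu$-mass at most $1-2\delta$. Otherwise a sequence of slabs meeting $B_0$ would converge to a hyperplane of mass at least one. Take $\delta_0\leq\delta$ so small that $\nu'(B_0)>1$ and $\nu'(B_0^c)<1/2$. Then $\nu'$ satisfies (H).

Let $q\in\cS(\nu')$ have trimming function $\phi$ and parameters $(\mu,\Sigma,\rho)$. The probability measure $\phi\,d\nu'$ has mass at least $\delta$ outside every slab of width $2\delta$, so all eigenvalues of $\Sigma$ are at least $\delta^3$. Comparison with $\one_{B_0}$ bounds $\det\Sigma$, and hence $\Sigma$. Since $\phi\,d\nu'$ gives mass more than $1/2$ to $B_0$, Chebyshev's inequality bounds $\mu$. The set $\{q>0\}$ cannot contain $B_0$, which bounds $\rho$. Finally $\rho^2\geq k$, because $(x-\mu)'\Sigma^{-1}(x-\mu)$ has mean $k$ under $\phi\,d\nu'$.

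Now let $q_j\to q$, with trimming functions $\phi_j$. By~\eqref{eq:layer}, $\int\phi_jz\,d\nu\to m(q)$. A weak$^*$ limit point $\phi$ of $(\phi_j)$ in $L^\infty(\nu)$ has a version compatible with $q$, and $\int\phi z\,d\nu=m(q)$. Let $\phi^*$ be the trimming function of some element of $\cS(\nu)$, and let $\psi_s=(1-s)\phi^*+s\one_{B_0}$ for $0<s<1$. Then $\int\psi_s\,d\nu_j>1$ for large $j$, so that
\[
\det C_\nu(\phi)=\lim_j\det C_{\nu_j}(\phi_j)\leq\lim_j\det C_{\nu_j}(\psi_s)=\det C_\nu(\psi_s).
\]
Letting $s\downarrow0$ shows that $\phi$ is minimizing.
\tqed

We call $c\in\R$ a \emph{shift} of $q$ for $\nu$ if $\nu(q+c>0)\leq1\leq\nu(q+c\geq0)$. Shifts always exist. They are bounded as long as $q$ stays in a compact subset of $\cE$ and $\nu(B_0)>1$ for a fixed ball $B_0$.

\begin{lemma}
\label{lem:phi}
Let $\nu$ satisfy (H), and let $q_0\in\cS(\nu)$ have trimming function $\phi_0$.
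\begin{itemize}
\item[(i)] If $q_j\to q_0$, $\phi_j$ is compatible with $q_j$, and $\int\phi_j\,d\nu\to1$, then $\int|\phi_j-\phi_0|\,d\nu\to0$.
\item[(ii)] If $q_0$ is nondegenerate, then $0$ is its only shift for $\nu$.
\end{itemize}
\end{lemma}
\pf{Proof}
Outside $\{q_0=0\}$ we have $\phi_j\to\phi_0$ pointwise. Hence $\int_{\{q_0=0\}}(\phi_j-\phi_0)\,d\nu\to0$. In each case of~\eqref{eq:three}, $\phi_j-\phi_0$ has a.e.\ constant sign on $\{q_0=0\}$, which proves (i). If $c>0$ is a shift, then $1\leq\nu(q_0\geq0)\leq\nu(q_0+c>0)\leq1$. If $c<0$ is a shift, then $1\leq\nu(q_0+c\geq0)\leq\nu(q_0>0)\leq1$. In both cases $\phi_0=\one_{\{q_0+s>0\}}$ a.e.\ for all $s$ strictly between $0$ and $c$. Since $m(q_0+s)=m(q_0)$, it follows that $0\in\Lambda(q_0+s)$ for small $s$ with the sign of $c$. This contradicts~\eqref{eq:nondeg}.
\tqed

Let $v(\nu)$ be the minimal value of $\frac12\log\det C_\nu(\phi)$. The next lemma rests on the inequality behind the concentration step of Rousseeuw and Van Driessen~\cite{RV99}.

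\begin{lemma}
\label{lem:value}
Let $\nu$ and $\nu'$ satisfy (H), let $q\in\cS(\nu)$ have trimming function $\phi$, and let $c$ be a shift of $q$ for $\nu'$. Then
\[
v(\nu')-v(\nu)\leq-\int(q_++c\phi)\,d(\nu'-\nu).
\]
\end{lemma}
\pf{Proof}
Choose $\psi$ compatible with $q+c$ such that $\int\psi\,d\nu'=1$, and put $\Sigma'=C_{\nu'}(\psi)$. With $(\mu,\Sigma,\rho)$ the parameters of $q$,
\[
\log\det\Sigma'-\log\det\Sigma\leq\Tr(\Sigma^{-1}\Sigma')-k\leq\int\psi\,(\rho^2-2q)\,d\nu'-k.
\]
Since $\rho^2-k=2\int\phi q\,d\nu$, and both $\phi\,d\nu$ and $\psi\,d\nu'$ have mass one, we find
\[
v(\nu')-v(\nu)\leq\int\phi\,(q+c)\,d\nu-\int\psi\,(q+c)\,d\nu'.
\]
Now use $\psi(q+c)\geq\phi(q+c)$ and $\phi q=q_+$.
\tqed

\pf{Proof of Theorem~\ref{th:expansion}}
Write $\G_n=\sqrt n(P_n-P)$. In both parts, $\widehat q_n$ converges in probability to some $q_0\in\cS(\nu)$, by Lemma~\ref{lem:compact}. Let $\phi_n$ be the trimming function of $\widehat q_n\in\cS(\nu_n)$. Since $\int\phi_nz\,d\nu_n=m(\widehat q_n)$, we have
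\[
y_n:=-\int\phi_nz\,d(\nu_n-\nu)\in\Lambda(\widehat q_n).
\]
By~\eqref{eq:layer}, $y_n\to0$, and in particular $\int\phi_n\,d\nu\to1$. Applying Lemma~\ref{lem:phi}(i) along subsequences gives $\phi_n\to\phi_0$ in $L^2(P)$, in probability. The coordinates of $\phi z$, with $\phi$ as in~\eqref{eq:tau} and $q$ in a compact set, are convex combinations of two members of a bounded Vapnik--Chervonenkis subgraph class. They therefore form a Donsker class~\cite{VW96}. Asymptotic equicontinuity and $n/h_n=1/\gamma+O(1/n)$ yield
\begin{equation}
\label{eq:yn}
\sqrt n\,y_n=-\G_n\Psi+\oP(1).
\end{equation}

(i) Expansion~\eqref{eq:expansion} follows from~\eqref{eq:nondeg} and~\eqref{eq:yn}. The bootstrap process $\G_n^*=\sqrt n(P_n^*-P_n)$ is also asymptotically tight and equicontinuous (Theorem~3.6.1 in~\cite{VW96}). The same argument thus gives $\sqrt n(\widehat q_n^*-q_0)=-B(\G_n^*+\G_n)\Psi+\oP(1)$. Subtract~\eqref{eq:expansion}, and apply the bootstrap central limit theorem to $\G_n^*\Psi$ and the delta method to $q\mapsto\theta$.

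(ii) We first note that $\Psi$ has a non-singular covariance matrix. Suppose that $\phi_0S=c$ almost surely. Then $\{q_0\geq0\}$ is covered, up to a null set, by $\{q_0=0\}$ and $\{S=c\}$. By (Z), $S$ is the constant $c$. Taking expectations gives $c\gamma=c$, so $S=0$.

By assumption and~\eqref{eq:yn}, $\sqrt n(\widehat q_n-q_0,y_n)$ converges to a centered normal distribution. Its support is a linear subspace $L\subset\R^p\times\R^p$ that projects onto the second factor. Take a compact convex neighborhood $W\subset\cE$ of $q_0$, let $\lambda-1$ be a Lipschitz constant for $m$ on $W$, and define
\[
G_n=\{\sqrt n(q-q_0,y):q\in W,\ y\in\Lambda(q)\},\qquad \pi(u,y)=y+\lambda u.
\]
For two points $w_i=(u_i,y_i)$ of $G_n$, inequality~\eqref{eq:monotone} gives $\ip{y_1-y_2}{u_1-u_2}\geq-(\lambda-1)\|u_1-u_2\|^2$. Hence
\begin{equation}
\label{eq:minty}
\|u_1-u_2\|\leq\|\pi(w_1)-\pi(w_2)\|.
\end{equation}
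Every neighborhood of a point of $L$ contains $\sqrt n(\widehat q_n-q_0,y_n)$ with probability bounded away from zero for large $n$. So every point of $L$ is the limit of a sequence $w_n\in G_n$, and~\eqref{eq:minty} holds on $L$. It follows that $\pi$ is injective on $L$. Therefore $\dim L=p$, $\pi(L)=\R^p$, and $L=\{(By,y):y\in\R^p\}$ for some matrix $B$.

Now take any sequence of nonzero points $e_j=(q^{(j)}-q_0,y^{(j)})\to0$ with $y^{(j)}\in\Lambda(q^{(j)})$, such that $e_j/\|e_j\|\to w$. With $n_j=\lceil\|e_j\|^{-2}\rceil$, the point $w$ is a limit of points of $G_{n_j}$. So is the point $w'\in L$ with $\pi(w')=\pi(w)$, and~\eqref{eq:minty} gives $w=w'\in L$. This shows that $q-q_0-By=o(\|q-q_0\|+\|y\|)$ along the graph of $\Lambda$, which implies~\eqref{eq:nondeg}.

It remains to prove uniqueness. Let $q_1\in\cS(\nu)$ have trimming function $\phi_1$, and put $g=(q_1)_+-(q_0)_+$. Apply Lemma~\ref{lem:value} to $q_1\in\cS(\nu)$ and the measure $\nu_n$, and to $\widehat q_n\in\cS(\nu_n)$ and the measure $\nu$. Adding the two inequalities gives
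\[
\int\big((q_1)_++c_n\phi_1\big)\,d(\nu_n-\nu)\leq-\ip{\widehat q_n+c_n'}{y_n},
\]
with bounded shifts $c_n$ and $c_n'$. By~\eqref{eq:yn},
\[
\G_ng\leq C\big(|\G_n\phi_0|+|\G_n\phi_1|\big)+\oP(1).
\]
The normal limit of $\G_n(g,\phi_0,\phi_1)$ satisfies this inequality almost surely, which is possible only if its first coordinate is a linear combination of the other two. Hence there are constants such that
\[
\phi_1(q_1+c_1)-\phi_0(q_0+c_0)=\kappa\quad\text{almost surely}.
\]
Up to a null set, $\{q_0\geq0\}$ is then covered by $\{q_0=0\}$, $\{q_1=0\}$, $\{q_0+c_0+\kappa=0\}$ and $\{q_1-q_0=\kappa+c_0-c_1\}$. By (Z), $q_1-q_0$ is constant. This constant is a shift of $q_0$ for $\nu$, so it is zero by Lemma~\ref{lem:phi}(ii).
\tqed

\pf{Proof of Corollary~\ref{cor:singular}}
The density is positive near $\{q_0=0\}$, so $\cS(\nu)=\{q_0\}$. The function called $\Lambda$ in~\cite{CL10} is obtained from ours by a smooth change of parameter and multiplication by an invertible matrix that depends smoothly on $\theta$. Hence ours is differentiable at $q_0$, and the two derivatives have the same rank. If $\Lambda'(q_0)$ is non-singular, \eqref{eq:nondeg} is immediate. Otherwise choose $S\neq0$ orthogonal to its range. Then $\sqrt n\ip{S}{y_n}=\sqrt n\|\widehat q_n-q_0\|\,\oP(1)$. By~\eqref{eq:yn}, the left hand side converges to a normal distribution with positive variance, which proves the claim.
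\tqed

\pf{Proof of Theorem~\ref{th:generic}}
(i) We add an artificial parameter $s>0$, which accounts for the trace condition in~\eqref{eq:controlled}. For $\zeta=(\eta,s)\in\R^{d+1}$, $q\in\cE$, and $\phi$ compatible with $q$, define
\[
M(\zeta,q,\phi)=\int\phi z\,d\nu_\eta-m(sq).
\]
Let $J(\zeta,q,\phi)$ be its derivative with respect to $\zeta$, and let
\[
\Gamma=\{(\zeta,q):M(\zeta,q,\phi)=0\text{ for some compatible }\phi\}.
\]
Let $\Gamma_0\subset\Gamma$ consist of the points at which $\nu_\eta$ satisfies (H) and $sq$ is a controlled element of $\cS(\nu_\eta)$.

\emph{Step 1: the derivative in $\zeta$.}
Fix $(\zeta_0,q_0)\in\Gamma_0$, let $\phi_0$ be the trimming function of $s_0q_0$, and put $J_0=J(\zeta_0,q_0,\phi_0)$. If $q$ has parameters $(\mu,\Sigma,\rho)$, then
\[
\ip{S}{m(sq)}=S(\mu)+\frac1{2s}\Tr(\Sigma\nabla^2S).
\]
So $S$ is orthogonal to the range of $J_0$ precisely if it satisfies~\eqref{eq:controlled}, and therefore $J_0:\R^{d+1}\to\R^p$ is surjective. Moreover,
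\begin{equation}
\label{eq:J}
J(\zeta,q,\phi)\to J_0,\quad\text{as }(\zeta,q)\to(\zeta_0,q_0)\text{ and }\int\phi\,d\nu_{\eta_0}\to1.
\end{equation}
This follows from Lemma~\ref{lem:phi}(i), because $\dot\nu_\eta(u)$ is continuous in total variation and $\dot\nu_{\eta_0}(u)\ll\nu_{\eta_0}$.

\emph{Step 2: near $(\zeta_0,q_0)$, the set $\Gamma$ lies in a Lipschitz manifold of dimension $d+1$.}
Let $(\zeta_i,q_i)\in\Gamma$, $i=1,2$, with corresponding $\phi_i$, lie in an open neighborhood $U$ of $(\zeta_0,q_0)$. Put $\Delta\zeta=\zeta_1-\zeta_2$ and $\Delta q=q_1-q_2$. Given $\delta>0$, by~\eqref{eq:J} we can choose $U$ so small that
\[
\|M(\zeta_1,q_1,\phi_1)-M(\zeta_2,q_1,\phi_1)-J_0\Delta\zeta\|\leq\delta\|\Delta\zeta\|.
\]
By~\eqref{eq:monotone} and the smoothness of $m$, there is a constant $\lambda$, independent of $\delta$, such that
\[
\ip{M(\zeta_2,q_1,\phi_1)-M(\zeta_2,q_2,\phi_2)}{\Delta q}\geq-(\lambda-1)\|\Delta q\|^2.
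\]
Since $M(\zeta_i,q_i,\phi_i)=0$, these inequalities give
\[
\ip{\lambda\Delta q-J_0\Delta\zeta}{\Delta q}\geq\|\Delta q\|^2-\delta\|\Delta\zeta\|\,\|\Delta q\|.
\]
Let $\Pi$ be the orthogonal projection on $\ker J_0$, and define the linear map
\[
\pi(\zeta,q)=(\lambda q-J_0\zeta,\Pi\zeta)\in\R^p\times\ker J_0\cong\R^{d+1}.
\]
With $\Delta\pi=\pi(\Delta\zeta,\Delta q)$, we have shown that $\|\Delta q\|\leq\|\Delta\pi\|+\delta\|\Delta\zeta\|$. On the other hand,
\[
\|\Delta\zeta\|\leq C(\|J_0\Delta\zeta\|+\|\Pi\Delta\zeta\|)\leq C(\|\Delta\pi\|+\|\Delta q\|),
\]
with constants independent of $\delta$. For small $\delta$ we conclude that $\|\Delta\zeta\|+\|\Delta q\|\leq C\|\Delta\pi\|$. Thus $\pi$ has a Lipschitz inverse on $\pi(\Gamma\cap U)$. Extend it to a Lipschitz map $(g_1,g_2):\R^{d+1}\to\R^{d+1}\times\R^p$.

\emph{Step 3: the exceptional set.}
Let $A$ be the set of points where $(g_1,g_2)$ is not differentiable or $\det g_1'=0$. By Rademacher's theorem and the area formula~\cite{EG92}, $g_1(A)$ is a null set. Suppose that $(\zeta,q)\in\Gamma\cap U$ and $\zeta\notin g_1(A)$. Then $w=\pi(\zeta,q)\notin A$, and all nearby points of $\Gamma$ are images under $(g_1,g_2)$ of points near $w$. With $D=g_2'(w)g_1'(w)^{-1}$, it follows that
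\begin{equation}
\label{eq:tangent}
\widetilde q-q=D(\widetilde\zeta-\zeta)+o(\|\widetilde\zeta-\zeta\|),
\quad\text{as }(\widetilde\zeta,\widetilde q)\to(\zeta,q)\text{ in }\Gamma.
\end{equation}
Countably many of the neighborhoods $U$ cover $\Gamma_0$. Hence, for all $\zeta$ outside a null set, every point $(\zeta,q)\in\Gamma_0$ satisfies~\eqref{eq:tangent} for some matrix $D$. For $b>0$, the linear map $(\eta,s,q)\mapsto(\eta,s/b,bq)$ preserves $\Gamma$, $\Gamma_0$, and this property. By Fubini's theorem, for almost every $\eta$ the property therefore holds at all points $((\eta,1),q)\in\Gamma_0$.

\emph{Step 4: nondegeneracy.}
Fix such an $\eta$ and a controlled $q_0\in\cS(\nu_\eta)$. Put $\zeta_0=(\eta,1)$, and let $J_0^+$ be a right inverse of $J_0$. Let $(q,y)\to(q_0,0)$ with $y\in\Lambda(q)$, so that $y=M(\zeta_0,q,\phi)$ for a compatible $\phi$. Then $\int\phi\,d\nu_\eta\to1$. By~\eqref{eq:J}, the map
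\[
b\mapsto b-M(\zeta_0+J_0^+b,q,\phi)
\]
has Lipschitz constant $o(1)$ on the ball $\|b\|\leq2\|y\|$ in $\R^p$, and it sends $0$ to $-y$. It thus has a fixed point $b=-y+o(\|y\|)$. Now $(\zeta_0+J_0^+b,q)\in\Gamma$, and~\eqref{eq:tangent} gives $q-q_0=-DJ_0^+y+o(\|y\|)$. This proves (i).

(ii) By Lemma~\ref{lem:compact}, the set of $\eta$ satisfying (H) is open. By Lemmas~\ref{lem:compact} and~\ref{lem:value}, the function $\eta\mapsto v(\nu_\eta)$ is locally Lipschitz on this set, and hence differentiable almost everywhere. Let $\eta$ be a point of differentiability, and let $q\in\cS(\nu_\eta)$ be nondegenerate. As $u\to0$, every limit point of the shifts of $q$ for $\nu_{\eta+u}$ is a shift for $\nu_\eta$. By Lemma~\ref{lem:phi}(ii), these shifts tend to zero. Lemma~\ref{lem:value} then gives
\[
v(\nu_{\eta+u})-v(\nu_\eta)\leq-\int q_+\,d\dot\nu_\eta(u)+o(\|u\|).
\]
Therefore the derivative of $v(\nu_\eta)$ equals $u\mapsto-\int q_+\,d\dot\nu_\eta(u)$, whichever nondegenerate $q$ is used.
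\tqed

\pf{Proof of Corollary~\ref{cor:rich}}
Let $\eta$ be a point at which the model is rich and the conclusions of Theorem~\ref{th:generic} hold. In both cases, for $q\in\cS(\nu_\eta)$, the restriction of $R$ to $\{q>0\}$ is not concentrated on the zero set of any $S\neq0$. Choosing $d\dot\nu_\eta(u)=S\,dR$ gives $\int\phi S\,d\dot\nu_\eta(u)=\int\phi S^2\,dR>0$. So all elements of $\cS(\nu_\eta)$ are controlled, and hence nondegenerate. If $q_1\neq q_2$ are two of them, the choice $S=q_1-q_2$ gives
\[
\int\big((q_1)_+-(q_2)_+\big)(q_1-q_2)\,dR\geq\int\big((q_1)_+-(q_2)_+\big)^2\,dR>0,
\]
which contradicts Theorem~\ref{th:generic}(ii).
\tqed

\pf{Proof of Theorem~\ref{th:ae}}
In (i) and (ii), the measures $P/\gamma$ form a model. For $S\in\cP$ and small $|s|$, multiplication by $e^{sS}$ maps this model into itself and changes the parameters smoothly. In (ii), note that it changes all inverse covariance matrices by the same amount. Hence Corollary~\ref{cor:rich} applies with $R=\nu_\eta$.

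For (iii), regard $\xi$ as an element of $\ell^1$, and put $\nu_\xi=P_\xi/\gamma$. For each $d$, letting $\xi_1,\ldots,\xi_d$ vary defines a model, with partial derivatives $(f_j-\int f_j\,dP_\xi)\,d\nu_\xi$. Let $N_d$ be the set of $\xi$ at which a conclusion of Theorem~\ref{th:generic} fails for this model. All its $d$-dimensional sections are Lebesgue null sets.

To apply Fubini's theorem we check that $N_d$ is measurable. Because $P$ vanishes on quadrics, $\Lambda(q)$ is single valued and continuous in $(\xi,q)$. The set $\{(\xi,q):q\in\cS(\nu_\xi)\}$ is closed by Lemma~\ref{lem:compact}, and control is an open condition on it. Nondegeneracy is equivalent to the following Borel condition: for every rational $\delta>0$ there are a rational matrix $B_\delta$ and a rational $r>0$ such that
\[
\|\widetilde q-q-B_\delta\Lambda(\widetilde q)\|\leq\delta\|\Lambda(\widetilde q)\|
\quad\text{for all rational }\widetilde q\in\cE\text{ with }\|\widetilde q-q\|<r.
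\]
Indeed, if this holds, then as $\delta\to0$ the $B_\delta$ converge on the span of the limiting directions of $\Lambda(\widetilde q)$, and any linear extension of the limit serves as $B$. So $N_d$ is a projection of a Borel set, and hence universally measurable. It follows that almost surely $\xi\notin\bigcup_dN_d$.

Fix such a $\xi$. A bounded function $g$ with $\int g\,(f_j-\int f_j\,dP_\xi)\,dP_\xi=0$ for all $j$ is almost surely constant, since the span of the $f_j$ is dense. If $\phi S$ is almost surely constant, then $S=0$, as in the proof of Theorem~\ref{th:expansion}(ii). Since $\cP$ has finite dimension, each $q\in\cS(\nu_\xi)$ is controlled for some finite $d$, and is therefore nondegenerate. For $q_1,q_2\in\cS(\nu_\xi)$, it now follows that $(q_1)_+-(q_2)_+$ is almost surely constant. The constant is zero, because $P_\xi(q_i>0)=\gamma<1$ for $i=1,2$. Hence $q_1=q_2$ on a set of positive mass, and so $q_1=q_2$.
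\tqed

\subsection{Proofs for Section~\ref{sec:elliptical}}
Since $h$ is decreasing, integration by parts gives $\int\|x\|\,\|\nabla f_{0,I}\|\,dx=k$. Hence $(a,V)\mapsto f_{a,V}$ is continuously differentiable in $L^1$, and the families below are models.

\pf{Proof of Theorem~\ref{th:normal}}
We have $\nu=\alpha F_{a,V}+\beta Q$, with $\alpha=(1-\eps)/\gamma$ and $\beta=\eps/\gamma$, and $(\eps,\gamma)\mapsto(\alpha,\beta)$ is a local diffeomorphism. In the normal case $\alpha f_{a,V}=e^{\ell}$, and in the Student case $\alpha f_{a,V}=\ell^{-\kappa}$ for a fixed $\kappa>0$. In both cases $(\alpha,a,V)\mapsto\ell$ is a diffeomorphism onto an open subset of $\cP$. Varying $\ell$ while keeping $\beta$ fixed shows that the model is rich wherever (H) holds, with $dR=e^\ell\,dx$ or $dR=\ell^{-\kappa-1}\,dx$. Apply Corollary~\ref{cor:rich}, and note that $\eps<\gamma$ implies (H).
\tqed

The proof of Theorem~\ref{th:elliptical} requires one more lemma. Write $\eta=(a,V)\in\R^d$, with $d=p-1$, and define
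\[
\Phi_\eta(q)=\int q_+\nabla_\eta f_\eta\,dx\in\R^d.
\]

\begin{lemma}
\label{lem:injective}
There is a $\delta_0>0$, and for each $\eta$ a compact set $W_\eta\subset\cE$, with the following properties. If $\|\nu'-F_\eta/\gamma\|\leq2\delta_0$, then $\nu'$ satisfies (H) and $\cS(\nu')\subset W_\eta$. On $W_\eta$, the map $q\mapsto(\Phi_\eta(q),\log\det\Sigma)$ has an injective derivative, and
\begin{equation}
\label{eq:inverse}
\|q-q'\|\leq C\big(\|\Phi_\eta(q)-\Phi_\eta(q')\|+|\log\det\Sigma-\log\det\Sigma'|\big),
\end{equation}
where $\Sigma$ and $\Sigma'$ are the covariance matrices of $q$ and $q'$. For $\eta$ in a compact set, $C$ can be chosen independently of $\eta$, the $W_\eta$ lie in one compact subset of $\cE$, and one ball has mass larger than one under all these $\nu'$.
\end{lemma}
\pf{Proof}
Affine transformations preserve the norm $\|\cdot\|$ on measures and act smoothly on everything else, so it suffices to take $\eta=(0,I)$. Write $f=f_{0,I}$. By Theorem~1 in~\cite{BDJ93}, the MCD functional at $F_{0,I}$ is unique, and since $f>0$ we have $\cS(F_{0,I}/\gamma)=\{q^*\}$. By symmetry, $E=\{q^*>0\}$ is a ball of some radius $r$ around the origin.

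The map in the lemma is continuously differentiable, with derivative
\begin{equation}
\label{eq:derivative}
S\mapsto\Big(\int_{\{q>0\}}S\,\nabla_\eta f_\eta\,dx,\ \Tr(\Sigma\nabla^2S)\Big).
\end{equation}
Let $S(x)=c+b'x+x'Ax$, with $A$ symmetric, be in its kernel at $q^*$. Then $\Tr A=0$, and $\int_ES\,\mathrm{div}(fw)\,dx=0$ for every vector field $w(x)=b_1+A_1x$ with $A_1$ symmetric. For $w(x)=x$, the function $\mathrm{div}(fw)$ is radial, so that
\[
0=c\int_E\mathrm{div}(fw)\,dx=c\,r\,h(r^2)\,\mathrm{area}(\partial E),
\]
and $c=0$. For $w(x)=b+Ax$ we then have $\mathrm{div}(fw)=2h'(\|x\|^2)S(x)$. Hence $\int_Eh'(\|x\|^2)S^2\,dx=0$, and $S=0$. The derivative is thus injective at $q^*$. On a small closed ball $W$ around $q^*$ it remains injective, and~\eqref{eq:inverse} holds. Lemma~\ref{lem:compact} provides $\delta_0$ and the ball of mass larger than one.
\tqed

\pf{Proof of Theorem~\ref{th:elliptical}}
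Take $\eps_0=\min(1/2,\gamma\delta_0)$, and let $\nu_\eta=((1-\eps)F_\eta+\eps Q)/\gamma$. Then $\|\nu_\eta-F_\eta/\gamma\|\leq\delta_0$ for all $Q$, so (H) holds and $\cS(\nu_\eta)\subset W_\eta$.

(i) The derivative $\dot\nu_\eta(u)$ has density $\gamma^{-1}(1-\eps)\ip{\nabla_\eta f_\eta}{u}$. Hence injectivity of~\eqref{eq:derivative} says that every $q\in\cS(\nu_\eta)$ is controlled. By Theorem~\ref{th:generic}, for almost every $\eta$ all these $q$ are nondegenerate and have the same value of $\Phi_\eta$. They also have the same $\det\Sigma$, so they coincide by~\eqref{eq:inverse}.

(ii) We may assume that $K$ is a closed ball of radius $r$, and that the concentric closed ball $K'$ of radius $4r$ lies in the parameter space. Below, all constants depend only on $k$, $h$, $\gamma$ and $K$. Put $v_\eta=v(\nu_\eta)$ and $\widetilde\Phi_\eta=\gamma^{-1}(1-\eps)\Phi_\eta$. Let $\eta,\eta+u\in K'$, let $\delta=\|\nu'-\nu_\eta\|\leq\delta_0$, and let $q\in\cS(\nu_\eta)$ and $q'\in\cS(\nu')$.

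\emph{Step 1: an upper bound for $v_{\eta+u}$.}
We apply Lemma~\ref{lem:value} to $q\in\cS(\nu_\eta)$ and the measure $\nu'$, and to $q'\in\cS(\nu')$ and the measure $\nu_{\eta+u}$. In each application, the shift $c$ is at most a constant times the distance between the two measures. To see this for $q$, note that by the definition of a shift, the open shell between $\{q=0\}$ and $\{q+c=0\}$ has mass at most $\|\nu'-\nu_\eta\|$ under both measures. Its Lebesgue measure is at least $|c|/C$, and $\nu_\eta$ has a component whose density is bounded below on bounded sets. The argument for $q'$ is the same.

Since $\|\nu_{\eta+u}-\nu_\eta\|\leq C\|u\|$ and $h$ is twice continuously differentiable, we obtain
\begin{align*}
v(\nu')-v_\eta&\leq-\int q_+\,d(\nu'-\nu_\eta)+C\delta^2,\\
v_{\eta+u}-v(\nu')&\leq\int q'_+\,d(\nu'-\nu_\eta)-\ip{\widetilde\Phi_\eta(q')}{u}+C(\delta^2+\|u\|^2).
\end{align*}
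With $u=0$, these give $|v(\nu')-v_\eta|\leq C\delta$. Next add the two inequalities, and apply~\eqref{eq:layer} to
\[
q'_+-q_+=(q'-q)\int_0^1\one_{\{q+s(q'-q)>0\}}\,ds.
\]
This yields
\begin{equation}
\label{eq:upper}
v_{\eta+u}-v_\eta\leq-\ip{\widetilde\Phi_\eta(q')}{u}+C_0\big(\delta\|q'-q\|+\delta^2+\|u\|^2\big).
\end{equation}

\emph{Step 2: a lower bound outside a small set.}
We use a standard quantitative form of Alexandrov's theorem. Taking $\nu'=\nu_\eta$ and $q'=q$ in~\eqref{eq:upper} shows that $w(\eta)=C_0\|\eta\|^2-v_\eta$ is convex on $K'$, with bounded subgradient $2C_0\eta+\widetilde\Phi_\eta(q)$ at $\eta$. Its distributional Laplacian $\omega$ is therefore a positive measure, with mass at most $C$ on the concentric ball of radius $3r$. By the Hardy--Littlewood maximal inequality, all $\eta\in K$ outside a set of measure at most $C/t$ satisfy
\[
\omega(B(\eta,s))\leq ts^d,\qquad\text{for all }0<s\leq2r,
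\]
where $B(\eta,s)$ is the ball with center $\eta$ and radius $s$. Fix such an $\eta$, and let
\[
g(u)=w(\eta+u)-w(\eta)-\ip{2C_0\eta+\widetilde\Phi_\eta(q)}{u}\geq0.
\]
By Green's formula, the mean of $g$ over the sphere $\|u\|=s$ is a constant times $\int_0^s\omega(B(\eta,\sigma))\sigma^{1-d}\,d\sigma$, so it is at most $Cts^2$. By convexity, $g(u)$ is at most the mean of $g$ over $B(u,\|u\|)\subset B(0,2\|u\|)$. Hence $g(u)\leq Ct\|u\|^2$ for $\|u\|\leq r$, and so
\begin{equation}
\label{eq:lower}
v_{\eta+u}-v_\eta\geq-\ip{\widetilde\Phi_\eta(q)}{u}-Ct\|u\|^2.
\end{equation}

\emph{Step 3: conclusion.}
Put $e=\widetilde\Phi_\eta(q')-\widetilde\Phi_\eta(q)$, which is bounded. By~\eqref{eq:upper} and~\eqref{eq:lower},
\[
\ip{e}{u}\leq C_1t\|u\|^2+C_0\big(\delta\|q'-q\|+\delta^2\big),\qquad\|u\|\leq r.
\]
After enlarging $C_1$ we may take $u=e/(2C_1t)$, which gives $\|e\|^2\leq Ct(\delta\|q'-q\|+\delta^2)$. Together with~\eqref{eq:inverse} and $|v(\nu')-v_\eta|\leq C\delta$, this implies $\|q'-q\|^2\leq Ct(\delta\|q'-q\|+\delta^2)$. Therefore
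\[
\|q'-q\|\leq Ct\,\|\nu'-\nu_\eta\|,\qquad\text{whenever }\|\nu'-\nu_\eta\|\leq\delta_0\text{ and }q'\in\cS(\nu').
\]
The choice $\nu'=\nu_\eta$ gives uniqueness. For $\nu'=\nu_n$ we use
\[
\|\nu_n-\nu_\eta\|\leq\frac{\|P_n-P\|}\gamma+\frac1{n\gamma^2}
\quad\text{and}\quad
\mathbb P\big(\sqrt n\|P_n-P\|>x\big)\leq Ce^{-x^2}.
\]
The second inequality holds for all $P$ and $n$, by Theorem~2.14.9 in~\cite{VW96}. This proves the bound for $1\leq x\leq\sqrt n/C$. For $x<1$ it is trivial.
\tqed

\pf{Proof of Proposition~\ref{prop:exception}}
Condition (Z) holds because $\eps<\gamma$. If the functional were unique, then by orthogonal invariance its ellipsoid would be a ball around the origin. The open ball of radius $r$ has mass $(1-\eps)\gamma<\gamma$, and the closed ball has mass $(1-\eps)\gamma+\eps>\gamma$. So the boundary of the ellipsoid would be the sphere $\|x\|=r$, and the trimming function would retain a proper, nonzero part of its mass. That mass is not concentrated in a single point, which contradicts~\eqref{eq:three}. The second assertion follows from Theorem~\ref{th:expansion}(ii).
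\tqed

\end{document}
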